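# Verifying nondeterministic probabilistic channel systems with recurrent sets of locations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a nondeterministic probabilistic lossy channel system (NPLCS), a scheduler drives a finite control over unbounded fifo channels that lose messages at random. Baier, Bertrand and Schnoebelen showed that qualitative verification of $\omega$-regular properties is decidable for finite-memory schedulers and undecidable for arbitrary ones. They also identified reachability and repeated reachability questions for which the two classes of schedulers agree.

We give a short proof of this theorem. The sets of locations that a finite-memory scheduler can visit infinitely often are described by plain reachability from empty channels. All the decidable cases follow from this description, and a single reduction gives the undecidable ones.

## 1. Introduction

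A lossy channel system is a finite automaton that reads from and writes to unbounded fifo channels, from which messages may disappear. Reachability is decidable in this model [Abdulla and Jonsson 1996], but boundedness is not [Mayr 2003].

**Probabilistic Losses.** When losses are random and the control remains nondeterministic, the system becomes an infinite Markov decision process. One then asks whether some scheduler satisfies a given property with probability $=1$, $>0$, $=0$ or $<1$. Baier, Bertrand and Schnoebelen [2007], cited below as [BBS], settled these questions for $\omega$-regular properties of the control locations.

**Earlier Proofs.** The decidability proof in [BBS] is built in layers. It develops "safe" and "promising" sets, including a distributivity lemma proved by successive fusions of partitions. It then treats eventualities, Büchi conditions and Streett conditions, with a separate argument for each probabilistic criterion.

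Later work turned to symbolic computations on infinite sets of configurations [Baier et al. 2006b; 2006c]. This led to algorithms for generalized Büchi games [Bertrand and Schnoebelen 2013] and for parity games with finite-memory strategies [Abdulla et al. 2014]. These results cover more general models. They rely on fixpoint characterizations of the winning regions and on convergence arguments for the fixpoints.

**Our Contribution.** We work only with subsets of the finite set of locations. A set $C$ is *recurrent* if from each of its locations, starting with empty channels, one can reach each of its locations without leaving $C$. We show that these are exactly the limit sets that finite-memory schedulers can produce. One criterion then decides all four qualitative questions for any acceptance condition. No fixpoint calculus or symbolic representation is needed, and no lemma of [BBS] is used.

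Several ingredients are borrowed.

- Recurrent sets play the role that end components play in finite Markov decision processes [Courcoubetis and Yannakakis 1995; de Alfaro 1997]. Shortest-path and round-robin schedulers are standard in that setting.
- The use of empty-channel configurations as a finite attractor goes back to Bertrand and Schnoebelen [2003] and Abdulla et al. [2005]. Lemma 3.1 is a variant of this property, proved by a drift argument in the spirit of Baier et al. [2006a].
- The reduction from boundedness, and the scheduler that works in phases, are those of [BBS]. We simplify the cleaning gadget and merge their two constructions.

What we add is the observation that end components can be defined directly on locations, and the short route to the whole theorem that results.

**Outline of the Article.** Section 2 gives the model and the theorem. Section 3 studies recurrent sets, and Section 4 derives the decision procedure. Section 5 proves undecidability. Section 6 completes the proof by passing to $\omega$-regular properties.

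## 2. Nondeterministic probabilistic channel systems

**Lossy channel systems.** An LCS $\mathcal L$ has finite sets of locations $Q$, of channels, of messages $\mathsf M$, and of rules $x\xrightarrow{op}y$. An operation $op$ is a send $c!m$, a read $c?m$, or the internal action $\surd$.

A configuration $s=(x,w)$ consists of a location and a word for each channel. We write $|s|$ for its total number of messages and $\varepsilon$ for empty channels. A send appends $m$ to $c$. A read removes $m$ from the head of $c$, and is enabled only if $m$ is there. The other rules are always enabled at their source location. As in [BBS], every location has an outgoing rule that is not a read.

**The MDP-semantics.** An NPLCS is an LCS with a fault rate $\tau\in(0,1)$. In one step an enabled rule $\delta$ is fired, and then each message in the channels is lost independently with probability $\tau$. We write $s\xrightarrow{\delta}t$ if $t$ is a possible outcome. The location of $t$ depends only on $\delta$. A *path* is a sequence of steps, and a *run* is an infinite path.

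We shall often use two properties of losses.

- **(L1)** If $s\xrightarrow{\delta}(y,w)$, then $s\xrightarrow{\delta}(y,\varepsilon)$, since everything may be lost.
- **(L2)** If $(x,\varepsilon)\xrightarrow{\delta}t$, then $(x,w)\xrightarrow{\delta}t$ for every $w$, since $\delta$ is not a read and all of $w$ may be lost.

**Schedulers.** A scheduler $\mathcal U$ chooses an enabled rule after each finite path. A *$\mathcal U$-path* follows these choices. Every finite $\mathcal U$-path from the starting configuration has positive probability.

A *finite-memory* scheduler has finitely many modes. Its next rule and next mode are functions of the current *state*, which is the pair of the current mode and configuration. The states therefore form a countable Markov chain. A scheduler with one mode is *memoryless*.

Unless stated otherwise, runs start at a given configuration $(q,\varepsilon)$, and $\Pr_{\mathcal U}$ is the resulting probability measure. We write $\mathrm{Inf}$ for the set of locations that a run visits infinitely often.

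**Properties.** The symbols $\Diamond$ and $\Box$ mean "eventually" and "always". A Streett condition has the form $\bigwedge_i(\Box\Diamond A_i\Rightarrow\Box\Diamond B_i)$. An $\omega$-regular property of the sequence of locations is given by a deterministic automaton over $Q$ with a Streett condition on its states.

The following statement collects Theorem 7.2, Corollary 7.1 and the (un)decidability assertions of Theorems 4.1, 4.7, 5.7 and 5.13 of [BBS].

**Theorem 2.1 (Main theorem).** *Fix one of the criteria $=1$, $>0$, $=0$, $<1$. Given an NPLCS, a location $q$ and an $\omega$-regular property $\varphi$, we ask whether $\Pr_{\mathcal U}(\varphi)$ meets the criterion for some scheduler $\mathcal U$.*

- **(A)** *If $\mathcal U$ ranges over finite-memory schedulers, the problem is decidable.*
- **(B)** *If $\mathcal U$ ranges over all schedulers, the problem is undecidable, even for Streett conditions on locations. For the criterion $>0$ it is undecidable even for $\varphi=\Box\Diamond A$.*
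- **(C)** *Let $\varphi=\bigwedge_i\Diamond A_i$ with any criterion, or $\varphi=\bigwedge_i\Box\Diamond A_i$ with any criterion other than $>0$. Then the two versions of the problem have the same answer, so both are decidable.*

Questions about every scheduler are the negations of these questions.

**Results used.** We rely on the same two theorems about non-probabilistic LCS's as [BBS].

- **Reachability** [Abdulla and Jonsson 1996]. It is decidable whether a given location is reachable from $(x,\varepsilon)$ in a given LCS.
- **Boundedness** [Mayr 2003]. It is undecidable whether only finitely many configurations are reachable from $(x,\varepsilon)$ in a given LCS.

Neither statement assumes that non-reading rules exist. Allowing losses before a step as well as after it does not change the configurations reachable from $(x,\varepsilon)$.

From probability theory we use Fatou's lemma and the Borel–Cantelli lemmas, including Lévy's conditional form [Williams 1991, §12.15]. That form says the following. Let each event $E_n$ be determined by the first $n+1$ steps. Then, almost surely, $\sum_n\Pr(E_n\mid\text{first $n$ steps})=\infty$ implies that infinitely many $E_n$ occur.

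## 3. Recurrent sets

### 3.1 Almost sure behavior

**Lemma 3.1.** *For every scheduler and every starting configuration, almost every run has the following properties.*

- *(a) Some configuration occurs infinitely often.*
- *(b) If $\delta$ is fired infinitely often in $s$, and $s\xrightarrow{\delta}t$, then $t$ occurs infinitely often.*
- *(c) If the scheduler has finite memory, the set $R$ of states that occur infinitely often is nonempty and closed under successors in the Markov chain. In particular, the run eventually stays in $R$.*

*Proof.* Let $\ell_n$ be the number of messages after $n$ steps. A step adds at most one message, so
$$\mathbb E[\ell_{n+1}]\le(1-\tau)(\mathbb E[\ell_n]+1).$$
By induction $\mathbb E[\ell_n]\le\max(\ell_0,1/\tau)$. Fatou's lemma gives $\liminf\ell_n<\infty$ almost surely. There are finitely many configurations of each size, so (a) follows.

Each firing of $\delta$ in $s$ leads to $t$ with the same positive probability. Lévy's lemma, applied to the countably many triples $(s,\delta,t)$, gives (b). The same argument for pairs of states shows that $R$ is closed. Finally, $R$ is nonempty by (a), since there are finitely many modes. ∎

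### 3.2 Limit sets of finite-memory schedulers

**Definition 3.2.** For $X\subseteq Q$, write $x\leadsto_X y$ if some path with at least one step leads from $(x,\varepsilon)$ to the location $y$ and has all its locations in $X$. Write $x\leadsto_X Y$ if this holds for some $y\in Y$. A nonempty set $C\subseteq Q$ is *recurrent* if $x\leadsto_C y$ for all $x,y\in C$.

The relation $\leadsto_X$ is decidable. For $x,y\in X$, delete the locations outside $X$, add a fresh copy of $x$ with the same outgoing rules, and test whether $y$ is reachable from that copy. The relation is also transitive, because by (L1) a witnessing path can be made to end in $(y,\varepsilon)$.

**Lemma 3.3 (Steering).** *Suppose that $x\leadsto_X Y$ for all $x\in X$. Then there is a memoryless scheduler that, from any configuration with location in $X$, stays in $X$ and almost surely visits $Y$.*

*Proof.* By (L2), every configuration $s$ with location in $X$ has a path of positive length to $Y$ inside $X$. Let $d(s)$ be the least length of such a path, and fire the first rule of a path of that length. Whatever is lost, the next location is in $X$.

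Take $R$ as in Lemma 3.1(c), and $s\in R$ with $d(s)$ minimal. The next configuration on the path chosen for $s$ is also in $R$. By minimality $d(s)=1$, so that configuration has its location in $Y$. ∎

**Lemma 3.4 (Limit sets).**

- *(a) Under a finite-memory scheduler, $\mathrm{Inf}$ is almost surely recurrent.*
- *(b) If $C$ is recurrent, some finite-memory scheduler achieves $\mathrm{Inf}=C$ almost surely from every configuration with location in $C$.*

*Proof.* (a) Take $R$ as in Lemma 3.1(c), and let $x\in\mathrm{Inf}$. The run eventually stays in $R$, so some step from a state of $R$ enters the location $x$. Since $R$ is closed, (L1) shows that $R$ contains a state with configuration $(x,\varepsilon)$. Thus $(x,\varepsilon)$ occurs infinitely often. For any $y\in\mathrm{Inf}$, a sufficiently late segment of the run now witnesses $x\leadsto_{\mathrm{Inf}}y$.

(b) Use the elements $y\in C$ as modes, in cyclic order. In mode $y$, apply Lemma 3.3 with $X=C$ and $Y=\{y\}$. Pass to the next mode when $y$ is visited. The run stays in $C$, and almost surely every mode is left each time it is entered. ∎

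## 4. Decidability results

Let $\mathcal F$ be a family of subsets of $Q$, and consider the Muller condition $\mathrm{Inf}\in\mathcal F$. Define
$$G=\bigcup\{\,C\in\mathcal F : C\text{ is recurrent}\,\}.$$

### 4.1 Finite-memory schedulers

**Theorem 4.1 (Muller conditions).** *There is a finite-memory scheduler $\mathcal U$ with*

- *(a) $\Pr_{\mathcal U}(\mathrm{Inf}\in\mathcal F)>0$ if and only if $q\leadsto_Q G$;*
- *(b) $\Pr_{\mathcal U}(\mathrm{Inf}\in\mathcal F)=1$ if and only if some set $X\ni q$ satisfies $x\leadsto_X G$ for all $x\in X$.*

*Proof.* ($\Leftarrow$) In case (a), follow a fixed path to $G$ for as long as the losses agree with it, and use any memoryless scheduler after a deviation. This reaches $G$ with positive probability. In case (b), Lemma 3.3 reaches $G$ almost surely. On arrival in $G$, choose a recurrent set $C\in\mathcal F$ containing the current location, and switch to the scheduler of Lemma 3.4(b).

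($\Rightarrow$) Lemma 3.4(a) gives
$$\text{almost surely, if }\mathrm{Inf}\in\mathcal F\text{ then }G\text{ is visited infinitely often.}\tag{$*$}$$
This is the only use of finite memory in this direction. Case (a) follows at once.

In case (b), let $X$ be the set of locations that occur on $\mathcal U$-paths. Let $x\in X$. By (L1), some finite $\mathcal U$-path ends in $(x,\varepsilon)$. It has positive probability, so by $(*)$ it extends to a $\mathcal U$-run that visits $G$ infinitely often. This run stays in $X$, and hence $x\leadsto_X G$. ∎

**Corollary 4.2.** *For Muller conditions and finite-memory schedulers, all four qualitative problems are decidable.*

*Proof.* Compute the finitely many relations $\leadsto_X$. They determine $G$ and both conditions of Theorem 4.1. For the criteria $=0$ and $<1$, replace $\mathcal F$ by its complement. ∎

### 4.2 Arbitrary schedulers

**Theorem 4.3 (Monotone conditions).**

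- *(a) If $\mathcal F$ is closed under subsets, both parts of Theorem 4.1 also hold for arbitrary schedulers.*
- *(b) If $\mathcal F$ is closed under supersets, Theorem 4.1(b) also holds for arbitrary schedulers.*

*Proof.* Only the implications ($\Rightarrow$) need a proof.

**ad (a).** It suffices to establish $(*)$. Take a run satisfying Lemma 3.1(a) and (b). Let $E$ be the set of locations $x$ such that $(x,\varepsilon)$ occurs infinitely often.

In any configuration $s$ that occurs infinitely often, some rule is fired infinitely often. By (L1), there is then a step $s\to(y,\varepsilon)$ with $y\in E$. Hence $E$ is nonempty, and each $x\in E$ has a step $(x,\varepsilon)\to(y,\varepsilon)$ with $y\in E$.

These steps contain a simple cycle, whose locations form a recurrent set $C\subseteq\mathrm{Inf}$. If $\mathrm{Inf}\in\mathcal F$, then $C\in\mathcal F$, so $C\subseteq G$.

**ad (b).** Suppose that $\Pr_{\mathcal U}(\mathrm{Inf}\in\mathcal F)=1$, and define $X$ as in the proof of Theorem 4.1. As in that proof, for each $z\in X$ there is a run from $(z,\varepsilon)$ that stays in $X$ and has $\mathrm{Inf}\in\mathcal F$. In particular, the set $S(z)=\{z':z\leadsto_X z'\}$ is nonempty.

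Given $x\in X$, choose $y\in S(x)$ such that $C=S(y)$ is minimal for inclusion. By transitivity and minimality, $C\subseteq S(x)$ and $S(z)=C$ for every $z\in C$. So a path inside $X$ that starts at $(z,\varepsilon)$, with $z\in C$, never leaves $C$.

It follows that $C$ is recurrent and contains a member of $\mathcal F$. Therefore $C\in\mathcal F$, and $x\leadsto_X G$. ∎

*Remark 4.4.* For $\bigwedge_i\Box\Diamond A_i$ with probability $1$, the arXiv version of [BBS] proposes a different test, namely $q\in\bigcap_i\mathit{Safe}(\mathit{Prom}(A_i))$ in its notation. That test is not sufficient. With internal rules $q\to q$, $q\to a$, $a\to z$ and $z\to z$, one has $q\in\mathit{Safe}(\mathit{Prom}(\{a\}))$, although $a$ is visited at most once. The decidability statement is unaffected, as Theorem 4.3(b) shows.

## 5. Undecidability results

Let $\mathcal L$ be an LCS with at least one channel, started at $(q,\varepsilon)$. We build an NPLCS $\mathcal L'$ with the same channels and any fixed fault rate $\tau$.

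### 5.1 Cleaning gadget

Take two new messages $\flat$ and $\sharp$. For each channel $c$, add a block with two locations and four rules:
$$\mathsf{in}_c\xrightarrow{c!\flat}\mathsf{in}_c,\qquad
\mathsf{in}_c\xrightarrow{c?\flat}\mathsf{mid}_c,\qquad
\mathsf{mid}_c\xrightarrow{c!\sharp}\mathsf{mid}_c,\qquad
\mathsf{mid}_c\xrightarrow{c?\sharp}\mathsf{next}_c .$$
The blocks are chained: $\mathsf{next}_c$ is the entry of the following block, or $q$ for the last block. The entry of the first block is called $\mathsf{clean}$.

Keep the rules of $\mathcal L$, and add locations $\mathsf{test}$ and $\mathsf{fail}$ with the rules
$$x\xrightarrow{\surd}\mathsf{clean},\qquad
x\xrightarrow{\surd}\mathsf{test},\qquad
\mathsf{test}\xrightarrow{c?m}\mathsf{clean},\qquad
\mathsf{test}\xrightarrow{\surd}\mathsf{fail},\qquad
\mathsf{fail}\xrightarrow{\surd}\mathsf{clean}.$$
Here $x$ ranges over the original locations $Q$, $c$ over the channels, and $m$ over the original messages $\mathsf M$. Every location of $\mathcal L'$ has a non-reading rule.

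**Lemma 5.1.**

- *(a) If $(x,w)$ is reachable in $\mathcal L'$ and $x\in Q$, then deleting every $\sharp$ from $w$ gives a configuration reachable in $\mathcal L$.*
- *(b) From any configuration at $\mathsf{clean}$, some scheduler reaches $(q,\varepsilon)$ almost surely without leaving the gadget earlier.*

*Proof.* (a) By induction along a path, the content of $c$ belongs to

- $\sharp^*\mathsf M^*$ outside the block of $c$,
- $\sharp^*\mathsf M^*\flat^*$ at $\mathsf{in}_c$,
- $\flat^*\sharp^*$ at $\mathsf{mid}_c$.

The block is left by reading $\sharp$, at which point the content is in $\sharp^*$. So the gadget returns to $q$ with only $\sharp$'s in the channels. While the rules of $\mathcal L$ are being used, the only effect of these symbols is to block reads.

(b) At each location of the gadget, keep sending until one copy of the letter being sent is the only message in the channels, and then read it. This configuration is a possible outcome of every sending step. By Lemma 3.1 it is reached almost surely. ∎

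### 5.2 Undecidability

Let $\psi=\Box\Diamond\,\mathsf{test}\wedge\Diamond\Box\neg\mathsf{fail}$.

**Proposition 5.2.** *If $\mathcal L$ is bounded, then $\Pr_{\mathcal U}(\psi)=0$ for every scheduler $\mathcal U$. If $\mathcal L$ is unbounded, then $\Pr_{\mathcal U}(\psi)=1$ for some scheduler $\mathcal U$.*

*Proof.* Suppose that the reachable configurations of $\mathcal L$ have at most $K$ messages. By Lemma 5.1(a), each step into $\mathsf{test}$ loses all letters of $\mathsf M$ with probability at least $\tau^K$. The next step must then go to $\mathsf{fail}$. By Lévy's lemma, almost every run that visits $\mathsf{test}$ infinitely often also visits $\mathsf{fail}$ infinitely often.

Suppose now that $\mathcal L$ is unbounded. For each $n\ge1$, fix a path of $\mathcal L$ from $(q,\varepsilon)$ to a configuration $s_n$ with $|s_n|\ge n$. In phase $n$, the scheduler tries to follow this path. After any deviation it goes to $\mathsf{clean}$, returns to $(q,\varepsilon)$ by Lemma 5.1(b), and tries again. Each attempt has the same positive probability of success, so $s_n$ is reached almost surely.

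From $s_n$ the scheduler moves to $\mathsf{test}$. It reads a message if one has survived, and passes through $\mathsf{fail}$ otherwise. It then returns to $(q,\varepsilon)$ and starts phase $n+1$.

Almost surely, all phases are completed. Phase $n$ visits $\mathsf{fail}$ with probability $\tau^{|s_n|}\le\tau^n$. By Borel–Cantelli, almost surely only finitely many phases do so. ∎

*Proof of Theorem 2.1(B).* Both $\psi$ and its negation are Streett conditions:
$$\psi\equiv(\Box\Diamond\,\mathit{true}\Rightarrow\Box\Diamond\,\mathsf{test})\wedge(\Box\Diamond\,\mathsf{fail}\Rightarrow\Box\Diamond\,\emptyset),
\qquad
\neg\psi\equiv(\Box\Diamond\,\mathsf{test}\Rightarrow\Box\Diamond\,\mathsf{fail}).$$
Proposition 5.2 reduces unboundedness to the criteria $=1$ and $>0$ for $\psi$, and to the criteria $=0$ and $<1$ for $\neg\psi$.

For the single Büchi condition, replace the rule leaving $\mathsf{fail}$ by an internal self-loop. If $\mathcal L$ is bounded, the same argument gives $\Pr_{\mathcal U}(\Box\Diamond\,\mathsf{test})=0$ for all $\mathcal U$. Otherwise, the scheduler above achieves
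$$\Pr\nolimits_{\mathcal U}(\Box\Diamond\,\mathsf{test})\ge\prod_{n\ge1}(1-\tau^n)>0.\qquad∎$$

## 6. $\omega$-regular properties

Let a deterministic automaton over $Q$ have state set $Z$, initial state $z_0$ and transition function $\sigma$. Its usual product with an NPLCS has locations $Q\times Z$ and initial location $(q,z_0)$. For each rule $x\xrightarrow{op}y$ and each $z\in Z$, it has the rule
$$(x,z)\xrightarrow{op}(y,\sigma(z,x)).$$

Paths of the system correspond bijectively to paths of the product, with the same step probabilities. Schedulers therefore correspond as well. Finite memory is preserved in both directions: one ignores $z$ in one direction and stores it in the mode in the other.

*Proof of Theorem 2.1(A).* Acceptance depends only on the automaton states visited infinitely often. It is thus a Muller condition on the product, and Corollary 4.2 applies. ∎

*Proof of Theorem 2.1(C).* The property $\bigwedge_i\Box\Diamond A_i$ is a Muller condition whose family is closed under supersets. Theorem 4.3(b) handles the criterion $=1$. The complementary family is closed under subsets, so Theorem 4.3(a) handles $=0$ and $<1$.

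For $\bigwedge_i\Diamond A_i$, take the product with the automaton that records which $A_i$ have been seen. Let $D$ be the set of product locations at which all of them have been seen. The set $D$ is never left. So the property holds exactly when $\mathrm{Inf}\subseteq D$, and fails exactly when $\mathrm{Inf}\cap D=\emptyset$. Both conditions are closed under subsets, and Theorem 4.3(a) handles all four criteria. ∎

*Remark 6.1 (Smaller schedulers).* The same arguments give the finer information on schedulers that [BBS] attach to (C) for the criteria $=0$ and $<1$. A scheduler is *blind* if it ignores channel contents. It is *almost blind* if it almost surely agrees with a fixed blind scheduler from some point on.

Let $\mathcal F$ be closed under subsets. The proof of Theorem 4.3(a) allows us to replace $G$ by the union $G_0$ of the simple cycles of non-reading rules whose location sets lie in $\mathcal F$. Number these cycles, and at $x\in G_0$ follow the first cycle through $x$. The cycle number never increases, so the run settles on one cycle.

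Outside $G_0$, fire the first rule of a shortest path to $G_0$, taken inside $X$ in the almost sure case. If there is no such path, fire a fixed non-reading rule of the current location. As in Lemma 3.3, almost every run either enters $G_0$ or eventually uses only the fixed rules. This scheduler is memoryless and almost blind.

This covers $\bigwedge_i\Box\Diamond A_i$ with $=0$ and $<1$. For $\bigwedge_i\Diamond A_i$ with $<1$, some $A_i$ is avoided with positive probability, and we use the same construction with cycles and paths that avoid $A_i$.

Finally, suppose that $\Pr_{\mathcal U}(\bigwedge_i\Diamond A_i)=0$. The $\mathcal U$-run in which every message is lost at once misses some $A_i$, since all its prefixes have positive probability. It uses no read. Following it until a location first repeats, and then looping, defines a blind memoryless scheduler that avoids $A_i$.

## 7. Conclusion

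For finite-memory schedulers, the qualitative behavior of an NPLCS is determined by the finite relations $\leadsto_X$, which do not depend on the fault rate. Finite memory is needed at one point only: it forces each location that is visited infinitely often to be visited infinitely often with empty channels. The scheduler of Section 5 escapes this constraint by approaching $\mathsf{test}$ with ever longer channel contents.

The proof uses the facts that there is a single scheduler and that properties refer only to locations. It does not replace the symbolic methods for games or for properties of channel contents. The complexity lower bounds of [BBS] are a separate result, which we have not revisited.

## References

Abdulla, P. A., Bertrand, N., Rabinovich, A., and Schnoebelen, Ph. 2005. Verification of probabilistic systems with faulty communication. *Information and Computation* 202(2), 141–165.

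Abdulla, P. A., Clemente, L., Mayr, R., and Sandberg, S. 2014. Stochastic parity games on lossy channel systems. *Logical Methods in Computer Science* 10(4:21).

Abdulla, P. A. and Jonsson, B. 1996. Verifying programs with unreliable channels. *Information and Computation* 127(2), 91–101.

Baier, C., Bertrand, N., and Schnoebelen, Ph. 2006a. A note on the attractor-property of infinite-state Markov chains. *Information Processing Letters* 97(2), 58–63.

Baier, C., Bertrand, N., and Schnoebelen, Ph. 2006b. Symbolic verification of communicating systems with probabilistic message losses: liveness and fairness. In *Proc. FORTE 2006*, LNCS 4229, 212–227.

Baier, C., Bertrand, N., and Schnoebelen, Ph. 2006c. On computing fixpoints in well-structured regular model checking, with applications to lossy channel systems. In *Proc. LPAR 2006*. arXiv:cs/0606091.

[BBS] Baier, C., Bertrand, N., and Schnoebelen, Ph. 2007. Verifying nondeterministic probabilistic channel systems against $\omega$-regular linear-time properties. *ACM Transactions on Computational Logic* 9(1). Statement numbers refer to arXiv:cs/0511023.

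Bertrand, N. and Schnoebelen, Ph. 2003. Model checking lossy channels systems is probably decidable. In *Proc. FOSSACS 2003*, LNCS 2620, 120–135.

Bertrand, N. and Schnoebelen, Ph. 2013. Solving stochastic Büchi games on infinite arenas with a finite attractor. In *Proc. QAPL 2013*. arXiv:1207.4577.

Courcoubetis, C. and Yannakakis, M. 1995. The complexity of probabilistic verification. *Journal of the ACM* 42(4), 857–907.

de Alfaro, L. 1997. *Formal Verification of Probabilistic Systems*. Ph.D. thesis, Stanford University.

Mayr, R. 2003. Undecidable problems in unreliable computations. *Theoretical Computer Science* 297(1–3), 337–354.

Williams, D. 1991. *Probability with Martingales*. Cambridge University Press.
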